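\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Var{{\rm Var}}

\begin{document}

\title[Entropic stability in Cram\'er's theorem]
{A SHORT PROOF OF THE ENTROPIC STABILITY \\
OF CRAM\'ER'S THEOREM \\ FOR REGULARIZED DISTRIBUTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of the theorem of Bobkov, Chistyakov
and G\"otze that Cram\'er's characterization of the normal law is stable in
relative entropy after Gaussian regularization. The argument removes the
logarithmic factor from their bound, and it also yields the optimal rate at
a fixed level of noise.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

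By Cram\'er's theorem [Cr], independent random variables $X$ and $Y$ whose
sum is normal must themselves be normal. This remains approximately true for
an approximately normal sum, as long as closeness is measured in a weak
metric. The first rate, for the Kolmogorov distance, is due to Sapogov [S],
and the exact order for the L\'evy distance was determined by Chistyakov and
Golinskii [C-G]. The history is told in [L-O] and [B-C-G3].

The situation is different for the entropic distance. For a random variable
$X$ with density $p$ and finite variance $v^2$, put
$$
h(X) = -\int_{-\infty}^\infty p\log p\,dx, \qquad D(X) = h(vZ) - h(X).
$$
Here and below, $Z$ is a standard normal random variable, and $\varphi$ is
its density. The functional $D$ is non-negative and affine invariant, and it
equals $\int p\log(p/\varphi)\,dx$ when $\E X = 0$ and $v=1$. Kac asked
whether $D(X)$ and $D(Y)$ must be small when $D(X+Y)$ is small (see [MK]).
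Counterexamples were given by Bobkov, Chistyakov and G\"otze [B-C-G1-2].

The same authors showed that Gaussian noise restores stability. Let
$$
X_\sigma = X + \sigma Z, \qquad Y_\sigma = Y + \sigma Z', \qquad
0 < \sigma \leq 1,
$$
where $Z'$ is also standard normal and $X,Y,Z,Z'$ are independent. The main
theorem of [B-C-G3] states that, if $\Var(X+Y)=1$, then
\begin{equation}\label{old}
D(X_\sigma + Y_\sigma) \geq \exp\Big\{-\frac{C\log^7(2+1/D)}{D^2}\Big\},
\end{equation}
where
$$
D = \sigma^2\big(\Var(X_\sigma)\,D(X_\sigma) +
\Var(Y_\sigma)\,D(Y_\sigma)\big).
$$
Throughout, $C$ denotes a positive absolute constant, which may change from
line to line, and $e^{-C/0} = 0$. The proof of \eqref{old} rests on the
Chistyakov--Golinskii theorem, and the authors suggest that the logarithm
may be superfluous. In a sequel [B-C-G4], they used a saddle-point analysis
of truncated summands to obtain
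\begin{equation}\label{sequel}
D(X_\sigma + Y_\sigma) \geq e^{C\sigma^{-6}\log\sigma}\,
\Big(e^{-C/(\sigma^6 D(X_\sigma))} + e^{-C/(\sigma^6 D(Y_\sigma))}\Big),
\end{equation}
and they showed that this rate is essentially optimal for fixed $\sigma$.
The bound \eqref{sequel} does not contain \eqref{old}: it is the weaker one
when $\sigma \to 0$ while $D(X_\sigma)$ and $D(Y_\sigma)$ stay of order one.

The aim of this note is to prove both results by one short argument.

\begin{theorem}\label{main}
Suppose that $X$ and $Y$ are independent, $\Var(X+Y)=1$, and
$0<\sigma\leq 1$. Then, with $D$ as above,
\begin{equation}\label{new}
D(X_\sigma + Y_\sigma) \geq \exp\Big\{-\frac{C}{D^2}\Big\}.
\end{equation}
More precisely, with $d = D(X_\sigma)$ and $s^2 = \Var(X_\sigma)$,
\begin{equation}\label{precise}
D(X_\sigma + Y_\sigma) \geq
\exp\Big\{-\frac{C}{\sigma^4 s^2\, d\,(1+d)}\Big\}.
\end{equation}
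\end{theorem}

Since $\log(2+1/D) \geq \log 2$, the bound \eqref{new} implies \eqref{old}.
We shall see that \eqref{precise} also implies \eqref{sequel}.

No stability theorem is used in the proof. Apart from Fourier inversion and
power series, we need two textbook facts.

\vskip2mm
$a)$ {\it Pinsker's inequality, combined with the maximal coupling}
([C-T], [Li]). If $S$ has a density and finite variance, then on an enlarged
probability space there is a normal random variable $G$, with the same mean
and variance, such that $\P\{S \neq G\} \leq \sqrt{D(S)/2}$.

\vskip2mm
$b)$ {\it Entropy is a concave functional of the density.} In particular,
if $U$ has finite variance and is independent of $Z$, then
$U_\sigma = U + \sigma Z$ satisfies $h(U_\sigma) \geq h(\sigma Z)$, so that
\begin{equation}\label{trivial}
D(U_\sigma) \leq \frac12\log\frac{\Var(U_\sigma)}{\sigma^2}
\leq \frac{\Var(U)}{2\sigma^2}.
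\end{equation}

The idea of truncating the summands and studying the logarithms of their
transforms in a large zero-free disc is Sapogov's. It was applied to entropy
in [B-C-G4], which is the closest earlier work and has the same general plan
as this note. Estimating a density by inversion along a shifted line is also
classical, and is associated with Esscher, Cram\'er and Richter
(cf.\ [B-C-G5]). The savings come from three places. A single coupling
controls both the tails and the zeros. A rough bound, with the shift as a
free parameter, replaces the saddle-point analysis. Finally, truncation is
done by conditioning, so that it can be undone by concavity.

Section 2 treats the tails and the zeros. In Sections 3--4 we consider a
bounded random variable with a zero-free Laplace transform, and estimate
first the density and then the entropic distance of its regularization.
Theorem \ref{main} is deduced in Section 5.

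\section{{\bf Tails and Laplace transforms of the summands}}

If the sum is within $e^{-N^2}$ of the normal law, the summands may be
truncated at level $N$.

\begin{lemma}\label{trunc}
There is an absolute constant $N_0 \geq 6$ with the following property.
Let $X$ and $V$ be independent with mean zero, and let $S = X+V$ satisfy
$\Var(S) \leq 5$ and $D(S) \leq e^{-N^2}$, where $N \geq N_0$. Then
$$
\E\, X^2\, 1_{\{|X|>N\}} \leq N^{-2},
$$
and $\E\, e^{zX}\, 1_{\{|X| \leq N\}} \neq 0$ for all complex $z$ with
$|z| \leq N/400$.
\end{lemma}

\begin{proof}
Take $G$ as in $a)$, and consider the event
$A = \{S \neq G\} \cup \{|G| > N/2\}$. Since $\P\{|Z|>t\} \leq e^{-t^2/2}$,
we have $\P(A) \leq 2e^{-N^2/40}$. The variables $S$ and $G$ agree outside
$A$ and have equal second moments. Hence
$$
\E\, S^2\, 1_A = \E\, G^2\, 1_A \leq \big(\E\, G^4\ \P(A)\big)^{1/2}
\leq C e^{-N^2/80}.
$$
We pass from the sum to a summand as in [B-C-G3, Section 7]. If $|X|>N$ and
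$|V| \leq 3$, then $|S| \geq |X|/2 > N/2$, so $A$ occurs. By Chebyshev's
inequality, $\P\{|V| \leq 3\} \geq 4/9$, and independence gives
\begin{equation}\label{tail}
\E\, X^2\, 1_{\{|X|>N\}} \leq 9\,\E\, S^2\, 1_A \leq C e^{-N^2/80}.
\end{equation}
This proves the first assertion for large $N_0$. By symmetry, \eqref{tail}
also holds for $V$.

Now let $|z| \leq N/400$ and $\xi = e^{zS}\, 1_{\{|X| \leq N,\ |V| \leq N\}}$.
Then $\xi = e^{zG}$ outside the event $A \cup \{|X|>N\} \cup \{|V|>N\}$,
which has probability at most $Ce^{-N^2/80}$. The $L^2$-norms of $\xi$ and
$e^{zG}$ are at most $e^{2N|z|}$ and $e^{5|z|^2}$, respectively, and neither
number exceeds $e^{N^2/200}$. By the Cauchy--Schwarz inequality,
$$
|\E\,\xi - \E\, e^{zG}| \leq C e^{N^2/200 - N^2/160} = C e^{-N^2/800}.
$$
On the other hand, $|\E\, e^{zG}| \geq e^{-5|z|^2/2} \geq e^{-N^2/64000}$.
Thus, if $N_0$ is large enough,
\[
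\E\, e^{zX}\, 1_{\{|X| \leq N\}} \cdot \E\, e^{zV}\, 1_{\{|V| \leq N\}}
= \E\,\xi \neq 0. \qedhere
\]
\end{proof}

\section{{\bf Zero-free discs and deviation of densities}}

In this section and the next, $N>0$, $0<\sigma \leq 1$, and $U$ is a random
variable, independent of $Z$, such that
\begin{equation}\label{U}
\E\, U = 0, \quad \Var(U) \leq 1, \quad |U| \leq 2N, \quad
\E\, e^{zU} \neq 0 \ \text{ for } \ |z| \leq R = N/400.
\end{equation}

The function $K(z) = \log \E\, e^{zU} = \sum_{k \geq 2} a_k z^k$ is analytic
in a neighborhood of the disc $|z| \leq R$, and $a_2 = \Var(U)/2$. We bound
its coefficients by Carath\'eodory's classical argument. Since $|U| \leq 2N$,
the function $u(\theta) = 2NR - {\rm Re}\, K(Re^{i\theta})$ is non-negative.
Its mean value is $2NR$, so
$$
|a_k|\, R^k = \frac1\pi\,\Big|\int_0^{2\pi} u(\theta)\, e^{-ik\theta}\,
d\theta\Big| \leq 4NR.
$$
Summing over $k \geq 3$ gives, with $C_0 = 8 \cdot 400^2$,
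\begin{equation}\label{cubic}
|K(z) - a_2 z^2| \leq \frac{8N|z|^3}{R^2} = \frac{C_0\,|z|^3}{N},
\qquad |z| \leq R/2.
\end{equation}

We now add the noise and normalize. Put $b^2 = \Var(U_\sigma) \leq 2$ and
$$
\tau = \frac{\sigma}{b} \leq 1, \qquad \rho = \frac{N b^3}{12\,C_0}, \qquad
\Delta = \frac{1}{\tau^2\rho} \geq \frac1\rho.
$$
Let $p$ be the density of $U_\sigma/b = U/b + \tau Z$, and let
$M(z) = \int e^{zx} p(x)\,dx$. Since $2\rho/b \leq R/2$, we may apply
\eqref{cubic} at the point $z/b$ whenever $|z| \leq 2\rho$. For such $z$,
\begin{equation}\label{M}
M(z) = e^{z^2/2 + \psi(z)}, \qquad
|\psi(z)| \leq \frac{|z|^3}{12\rho} \leq \frac{|z|^2}{6}.
\end{equation}

\begin{lemma}\label{local}
For all $x \in \R$ and $y \in [-\rho,\rho]$,
$$
|p(x) - \varphi(x)| \leq C\Delta\, e^{-xy + 0.7\,y^2}.
$$
\end{lemma}

\begin{proof}
Write $z = y+it$. Fourier inversion, applied to the continuous integrable
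function $e^{xy}(p(x)-\varphi(x))$ of $x$, gives
\begin{equation}\label{inv}
e^{xy}\,|p(x) - \varphi(x)| \leq \frac{1}{2\pi}\int_{-\infty}^\infty
|M(z) - e^{z^2/2}|\,dt.
\end{equation}
For $|t| \leq \rho$, combine \eqref{M} with the inequalities
$|e^w - 1| \leq |w|\,e^{|w|}$ and $|z|^3 \leq C e^{|z|^2/30}$ to get
$$
|M(z) - e^{z^2/2}| \leq \frac{C}{\rho}\, e^{(y^2-t^2)/2 + |z|^2/5}
\leq C\Delta\, e^{0.7\,y^2 - 0.3\,t^2}.
$$
For $|t| > \rho$, we use only the Gaussian component. Since
$|\E\, e^{zU/b}| \leq \E\, e^{yU/b}$,
$$
|M(z)| \leq M(y)\, e^{-\tau^2t^2/2} \leq e^{0.7\,y^2 - \tau^2t^2/2},
$$
by \eqref{M}. The last expression also dominates $|e^{z^2/2}|$, and
$$
\int_\rho^\infty e^{-\tau^2t^2/2}\,dt \leq
\int_0^\infty \frac{t}{\rho}\ e^{-\tau^2t^2/2}\,dt = \Delta.
$$
So each of the two ranges contributes at most $C\Delta\, e^{0.7\,y^2}$ to
\eqref{inv}.
\end{proof}

\section{{\bf Entropic distance in the bounded case}}

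We keep the notation of Section 3. To estimate $D(U_\sigma)$, it is enough
to choose $y$ in Lemma \ref{local}.

If $\Delta \geq 1$, take $y=0$. Then $p \leq C\Delta$, and therefore
$$
D(U_\sigma) = h(Z) + \int_{-\infty}^\infty p\log p\,dx
\leq h(Z) + \log(C\Delta) \leq C\Delta.
$$

If $\Delta<1$, then $\rho>1$. In this case write
$$
D(U_\sigma) = \int_{-\infty}^\infty
\Big(p\log\frac{p}{\varphi} - p + \varphi\Big)\,dx.
$$
For $|x| \leq \rho$, take $y=x$, which gives
$|p(x)-\varphi(x)| \leq C\Delta\, e^{-0.3\,x^2}$. Since $\log r \leq r-1$,
the integrand is at most
$$
\frac{(p(x)-\varphi(x))^2}{\varphi(x)} \leq C\Delta^2\, e^{-0.1\,x^2}.
$$
For $|x|>\rho$, take $y = {\rm sign}(x)$, which gives $p(x) \leq Ce^{-|x|}$.
Then $\log(p(x)/\varphi(x)) \leq C + x^2/2$. Since
$\Delta|x| \geq |x|/\rho > 1$, the integrand is at most
$$
C(1+x^2)\, e^{-|x|} \leq C\Delta^2\, x^2(1+x^2)\, e^{-|x|}.
$$
Integration yields $D(U_\sigma) \leq C\Delta^2$.

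As $\Delta = 12\,C_0/(N\sigma^2 b)$, the two cases together prove the
following.

\begin{proposition}\label{bounded}
Let $U$ satisfy \eqref{U}, let $0<\sigma \leq 1$, and put
$b^2 = \Var(U_\sigma)$. Then
$$
D(U_\sigma) \leq C\min\Big\{\frac{1}{N\sigma^2 b},\
\frac{1}{(N\sigma^2 b)^2}\Big\}.
$$
\end{proposition}

\section{{\bf Proof of Theorem 1.1}}

We may assume that $\E X = \E Y = 0$, $d>0$, and $D(X_\sigma+Y_\sigma)<1$.
Note that $\E X^2 \leq 1$ and $s^2 \leq 2$. Take any $N>0$ such that
$D(X_\sigma+Y_\sigma) \leq e^{-N^2}$, and put $\lambda = 1/(N\sigma^2 s)$.
We claim that
\begin{equation}\label{claim}
d\,(1+d) \leq C\lambda^2.
\end{equation}
This says that $N^2 \leq C/(\sigma^4s^2 d(1+d))$ for every such $N$, which
is \eqref{precise}.

If $Ns \leq 2N_0$, the claim is immediate: $d \leq 1/(2\sigma^2)$ by
\eqref{trivial}, and so $d(1+d) \leq \sigma^{-4} \leq 4N_0^2\lambda^2$.

Let $Ns > 2N_0$. Then $N>N_0$, and Lemma \ref{trunc} applies to $X$ and
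$V = Y + \sigma Z + \sigma Z'$. In particular,
$$
\eta = \P\{|X|>N\} \ \leq \ \delta = \E\, X^2\, 1_{\{|X|>N\}} \ \leq \ N^{-2}.
$$
Let $X^*$ be independent of $Z$ and have the conditional law of $X$ given
$|X| \leq N$. This conditioning cannot increase the second moment, so
$$
\E X^2 - \delta \leq \E\,(X^*)^2 \leq \E X^2, \qquad
|\E X^*| = \frac{|\E\, X\, 1_{\{|X|>N\}}|}{1-\eta} \leq \frac{2\delta}{N}
\leq \delta.
$$
Together with Lemma \ref{trunc}, this shows that $U = X^* - \E X^*$
satisfies \eqref{U}, and that $b^2 = \Var(U_\sigma)$ lies between
$s^2 - 2\delta$ and $s^2$. Since $2\delta \leq 2N^{-2} \leq s^2/2$,
Proposition \ref{bounded} gives
$$
D(U_\sigma) \leq C\min\{\lambda,\lambda^2\}.
$$

It remains to undo the conditioning. The law of $X_\sigma$ is a mixture of a
translate of the law of $U_\sigma$, with weight $1-\eta$, and of another
regularized law, with weight $\eta$. By $b)$,
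$$
h(X_\sigma) \geq (1-\eta)\, h(U_\sigma) + \eta\, h(\sigma Z).
$$
Subtracting both sides from $h(sZ)$, we obtain
$$
d \ \leq \ D(U_\sigma) + \log\frac{s}{b} + \eta\,\log\frac{s}{\sigma}
\ \leq \ D(U_\sigma) + \frac{\delta}{b^2} + \frac{\eta}{2\sigma^2}
\ \leq \ D(U_\sigma) + \frac{2}{N^2\sigma^2}.
$$
Here $1/(N^2\sigma^2) = \lambda s/N = \lambda^2\sigma^2s^2$ is at most
$2\min\{\lambda,\lambda^2\}$. Hence $d \leq C\min\{\lambda,\lambda^2\}$,
so both $d$ and $d^2$ are at most $C\lambda^2$. This proves \eqref{claim},
and with it \eqref{precise}.

To get \eqref{new}, assume by symmetry that
$\Var(Y_\sigma)\,D(Y_\sigma) \leq s^2 d$. Then
$$
D^2 \leq 4\sigma^4s^4d^2 \leq 8\,\sigma^4s^2\,d\,(1+d),
$$
and \eqref{new} follows from \eqref{precise}.
\qed

\vskip4mm
{\bf Remark 1.} Since $s \geq \sigma$ and $\sigma^6 d \leq 1/2$, the bound
\eqref{precise} gives
$$
D(X_\sigma+Y_\sigma) \geq e^{-C/(\sigma^6 d)} \geq 2\,e^{-(C+1)/(\sigma^6 d)}.
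$$
Averaging this with the same bound for $Y$, we recover \eqref{sequel}, even
without the factor in front of the parentheses.

\vskip2mm
{\bf Remark 2.} In [B-C-G3] the two noises are denoted by the same letter,
although they are treated as independent. The proof above also covers the
literal reading $Z'=Z$, since $V$ is then still independent of $X$, and
$\Var(X+V) = 1+4\sigma^2 \leq 5$.

\end{document}
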